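\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\sumT}{\sum\nolimits_T}
\newcommand{\sumS}{\sum\nolimits_T^{*}}

\title[The third moment of the logarithm of zeta without twists]{The third moment of the logarithm of zeta without a twisted pair correlation conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fazzari and Gerspach evaluated the third moments of the real and imaginary parts of $\log\zeta(\frac12+it)$ up to $O(1/\log T)$. They assumed the Riemann Hypothesis and three conjectures on the zeros: pair correlation, triple correlation, and a pair correlation twisted by prime powers. We show that, on the Riemann Hypothesis, the triple correlation conjecture with its expected error term gives the same conclusion by itself. Under a strong form of untwisted pair and triple correlation, which asks only for upper bounds, we find the term of order $1/\log T$ and reduce both errors to $O((\log T)^{-2+\varepsilon})$. We also evaluate the cumulants of every higher order, again under a hypothesis with no twist.
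\end{abstract}

\maketitle

\section{Introduction}

Keating and Snaith \cite{KS} modelled the values of $\zeta(\frac12+it)$, $T\le t\le 2T$, by the characteristic polynomial of a random unitary matrix of size $d\approx\log T$. Let $X_p$, for $p$ prime, be independent and uniform on the unit circle, and put
\[
M_d(s)=\prod_{j\le d}\frac{\Gamma(j)\Gamma(j+2s)}{\Gamma(j+s)^2},\qquad
a(s)=\prod_p\Big(1-\frac1p\Big)^{s^2}\,\mathbf E\Big|1-\frac{X_p}{\sqrt p}\Big|^{-2s}.
\]
Write $L(t)=\log\zeta(\frac12+it)$, and let $\E$ be the average over $t\in[T,2T]$. One of their predictions \cite[(97)]{KS} is
\begin{equation}\label{KSlog}
\E(\Re L)^k\sim\frac{d^k}{ds^k}\big[M_d(s/2)a(s/2)\big]_{s=0},
\end{equation}
and there is a companion formula for $\Im L$. This goes beyond Selberg's central limit theorem \cite{Se,Ts}, which does not determine the size of the odd moments.

The second moment was evaluated up to $o(1)$ by Goldston \cite{Go} for $\Im L$, and by Lugar, Milinovich and Quesada-Herrera \cite{LMQ} for $\Re L$. Both assume the Riemann Hypothesis (RH) and Montgomery's pair correlation conjecture \cite{Mo}. For $M_3^\Re(T)=\E(\Re L)^3$ and $M_3^\Im(T)=\E(\Im L)^3$, Fazzari and Gerspach \cite{FG1} obtained
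\begin{equation}\label{FG}
M_3^\Re(T)=c_P+c_Z+O\Big(\frac1{\log T}\Big),\qquad M_3^\Im(T)=O\Big(\frac1{\log T}\Big),
\end{equation}
where
\[
c_P=\frac34\sum_p\sum_{m\ge2}\frac1{mp^m}\sum_{j+l=m}\frac1{jl},\qquad c_Z=-\frac{\pi^2}4 .
\]
Besides RH and the pair and triple correlation conjectures, they assume a new conjecture. It gives an asymptotic formula for the pair correlation twisted by $n^{i\gamma}$, for each prime power $n\le T^{1-\varepsilon}$. In the sequel \cite{FG2} they compute twisted correlations of all levels for restricted Fourier support, and propose to reach the higher cumulants of $L$ by assuming those formulae without the restriction.

Our purpose is to remove the twisted hypothesis, to sharpen \eqref{FG}, and to treat all higher cumulants. Proofs of RH have recently been announced (see the references in \cite{FG2}); we keep it as a stated assumption.

Throughout, we put
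\[
N=\log\frac{2T}{\pi e},\qquad \tilde\gamma=\frac{N\gamma}{2\pi},
\]
so that $(T,2T]$ contains $TN/2\pi+O(\log T)$ ordinates $\gamma$ of zeros, counted with multiplicity. In a sum $\sumT$ every ordinate runs over this list, and in $\sumS$ the ordinates are distinct entries of the list. Let $W_k(x_1,\dots,x_k)=\det\big(\frac{\sin\pi(x_i-x_j)}{\pi(x_i-x_j)}\big)$. The triple correlation measure $\sigma$ of the sine process is given by
\begin{multline*}
\int r\,d\sigma=\iint r(u,v)W_3(0,u,v)\,du\,dv\\
+\int\big(r(u,0)+r(0,u)+r(u,u)\big)W_2(0,u)\,du+r(0,0).
\end{multline*}
The triple correlation conjecture \cite{He,RS} asserts the smallness of
\[
\mathcal E_T(r)=\frac{2\pi}{TN}\sumT r(\tilde\gamma'-\tilde\gamma,\tilde\gamma''-\tilde\gamma)-\int r\,d\sigma .
\]
We measure this in two ways. The first is the discrepancy
\[
\Delta(T)=\sup_Q\frac{|\mathcal E_T(\mathbf 1_Q)|}{1+\operatorname{dist}(0,Q)/N},
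\]
where $Q$ runs over products of two intervals of length at most $1$. The second uses fixed test functions. Put $r^\sharp=|r|+|r_u|+|r_v|+|r_{uv}|$, with weak derivatives, and let $\mathfrak C_\theta$ be the Banach space of continuous $r$ for which
\[
\|r\|_{\mathfrak C_\theta}=\iint r^\sharp(u,v)(1+|u|+|v|)^\theta\,du\,dv<\infty .
\]

\begin{theorem}\label{ThmA}
Assume RH.
\begin{enumerate}
\item[(i)] We have
\[
M_3^\Re(T)+iM_3^\Im(T)=c_P+c_Z+O\Big(\Delta(T)\log T+\frac1{\log T}\Big).
\]
In particular, the triple correlation Conjecture \ref{TCC} alone implies \eqref{FG}.
\item[(ii)] Let $0<\theta<\delta\le1$. If $\mathcal E_T(r)\ll_r(\log T)^{-1-\delta}$ for each fixed $r\in\mathfrak C_\theta$, then
\[
M_3^\Re(T)+iM_3^\Im(T)=c_P+c_Z+O\big((\log T)^{\theta-\delta}\big).
\]
\end{enumerate}
\end{theorem}

The next result improves the conclusion \eqref{FG}. With $\gamma_0$ denoting Euler's constant, let
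\[
C=\gamma_0+\sum_p\sum_{m\ge2}\Big(1-\frac1m\Big)\frac{\log p}{p^m}.
\]

\begin{theorem}\label{ThmB}
Assume RH and the strong pair and triple correlation Conjecture \ref{SCC}. For every $\varepsilon>0$,
\begin{align*}
M_3^\Re(T)&=c_P+c_Z+\frac{3C}{2\log T}+O\big((\log T)^{-2+\varepsilon}\big),\\
M_3^\Im(T)&=O\big((\log T)^{-2+\varepsilon}\big).
\end{align*}
\end{theorem}

Under these hypotheses the error term in \eqref{FG} is therefore sharp for the real part, but not for the imaginary part. For $k=3$ the right-hand side of \eqref{KSlog} equals $c_P+c_Z+\frac3{4d}+O(d^{-2})$. Since $C>\gamma_0>\frac12$, that expression with $d=\log T+O(1)$ gives the wrong secondary term. Our constant agrees instead with a formal differentiation of the lower order terms conjectured in \cite{CFKRS}.

For a complex random variable $V$, let $\kappa_{m,n}(V)$ be the joint cumulant of $m$ copies of $V$ and $n$ copies of $\overline V$.

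\begin{theorem}\label{ThmC}
Let $m,n\ge1$ and $k=m+n\ge3$. Assume RH and the strong $k$-level correlation Conjecture \ref{KCC} with rate $\delta_T$. Then
\begin{multline*}
\kappa_{m,n}(L)=\sum_p\kappa_{m,n}\Big(-\log\Big(1-\frac{X_p}{\sqrt p}\Big)\Big)+(-1)^k(k-1)!\,\zeta(k-1)\\
+O\big(\delta_T(\log\log T)^{k-2}\big).
\end{multline*}
Up to the same error, the $k$-th cumulant of $\Re L$ is
\[
\frac{d^k}{ds^k}\log a(s/2)\Big|_{s=0}+(-1)^k(1-2^{1-k})(k-1)!\,\zeta(k-1),
\]
and for odd $k$ the $k$-th cumulant of $\Im L$ is $0$.
\end{theorem}

These are the Keating--Snaith values, and a saving of a power of $\log\log T$ suffices to obtain them. We now state the hypotheses.

\begin{conjecture}[Triple Correlation Conjecture]\label{TCC}
We have $\Delta(T)\ll(\log T)^{-2}$.
\end{conjecture}

If the zeros are scaled by $\log T$, as in \cite{FG1}, the mean density already forces an error of order $1/\log T$. Scaling by $N$ removes it. The remaining corrections, predicted by Bogomolny and Keating \cite{BK} and by Conrey and Snaith \cite{CS1}, have order $N^{-2}$; see also \cite{BBLM}. For the same reason we expect the hypothesis of Theorem \ref{ThmA}(ii) to hold with $\delta=1$ and any $\theta>0$.

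The other two hypotheses follow Montgomery's conjecture $F(\alpha)\sim1$, which says that the terms $\gamma\ne\gamma'$ cancel for $\alpha\ge1$. In any dimension we write $\check\phi(u)=\int\phi(y)e^{iu\cdot y}dy$.

\begin{conjecture}[Strong Pair and Triple Correlation Conjecture]\label{SCC}
The following holds for all sufficiently small $\eta>0$. Fix $\phi_1\in C_c^\infty((0,\infty))$ and $\phi_2\in C_c^\infty((0,\infty)^2)$. Uniformly for $0\le\log x,\log y\le N^6$,
\begin{align*}
\frac1T\sumS x^{i(\gamma'-\gamma)}\check\phi_1(\gamma'-\gamma)&\ll\Big(\frac Tx\Big)^\eta+\frac1{\log T},\\
\frac1T\sumS x^{i(\gamma'-\gamma)}y^{i(\gamma''-\gamma)}\check\phi_2(\gamma'-\gamma,\gamma''-\gamma)&\ll\Big(\frac T{xy}\Big)^\eta+\frac1{\log T}.
\end{align*}
\end{conjecture}

With Montgomery's weight in place of $\check\phi_1$, and for $T\le x\le T^{2-\varepsilon}$, Chan \cite[Corollary 1.2]{Ch} deduced the first bound from RH and a twin prime conjecture. The second bound is suggested by the formulae of \cite{BK,CS1}. Neither contains a main term, so the constant $C$ is not built into the hypothesis.

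For $\alpha\in\mathbb R^k$ with $\sum\alpha_j=0$, let
\[
H_k(\alpha)=\sum_{(B_1,\dots,B_l)}\frac{(-1)^{l-1}}l\Big(1-\max_{i\le l}s_i+\min_{i\le l}s_i\Big)_+,\qquad s_i=\sum_{j\in B_1\cup\dots\cup B_i}\alpha_j,
\]
where the sum is over ordered partitions of $\{1,\dots,k\}$ into non-empty sets. This is the connected form factor of the sine process. For instance $H_2(\alpha,-\alpha)=\min\{|\alpha|,1\}$, and $H_3$ is the function $H_*$ of \cite{FG1}. For $f\in C_c^\infty(\mathbb R)$, put
\[
D_f(t)=\sum_\gamma\check f(\gamma-t),
\]
where the sum is over all zeros. We integrate over $y_1+\dots+y_k=0$ with respect to $dy=dy_1\cdots dy_{k-1}$, and $\kappa$ denotes the joint cumulant with respect to $\E$.

\begin{conjecture}[Strong $k$-level Correlation Conjecture, with rate $\delta_T$]\label{KCC}
Fix $\phi_1,\dots,\phi_k\in C_c^\infty(\mathbb R)$, and let $f_j(y)=\phi_j(y-z_j)$. Uniformly for $|z_j|\le N\delta_T^{-2}$,
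\[
\frac1N\kappa(D_{f_1},\dots,D_{f_k})=\int_{\sum y_j=0}f_1(y_1)\cdots f_k(y_k)H_k(y/N)\,dy+O(\delta_T).
\]
\end{conjecture}

Here $1/\log T\le\delta_T\le1$, and the formulae of \cite{CS2} suggest that $\delta_T=1/\log T$ is admissible. The case $k=2$ is a smoothed form of Montgomery's conjecture on $F(\alpha)$. By Lemma \ref{Local}, the left-hand side involves only differences of zeros, up to a negligible error.

The reason no twist is needed is the following. By the explicit formula every prime, even $2$, can be traded for a sum over the zeros at distance $O(1)$ from $t$. This is the hybrid formula of Gonek, Hughes and Keating \cite{GHK} with an empty Euler product. The interaction of a small prime with two zeros thus becomes a triple correlation, in which one zero is about $\log T$ mean spacings from the other two. The principle that small primes govern correlations at this range goes back to Berry \cite{Be}. The loss is a factor $\log T$, which the expected error $N^{-2}$ absorbs.

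Our hypotheses are not a subset of those of \cite{FG1}: they involve no primes, but ask more of the untwisted correlations. We do not obtain \eqref{FG} from an error $O(1/\log T)$ for fixed test functions. Proposition \ref{Equiv} does show that, on RH, \eqref{FG} is \emph{equivalent} to $\mathcal E_T(r_T)\ll1/\log T$ for one explicit function $r_T$. We also do not obtain secondary terms for $k\ge4$.

\begin{remark}
The class of test functions needs some care. Conjecture 1.2 of \cite{FG1} asks for pair correlation with error $O_r(1/\log T)$ for every continuous $r$ with $\|r\|:=\|r\|_{L^1}+\|\hat r\|_{L^1}+\operatorname{Lip}\hat r<\infty$. Read literally, this is too much. By the Banach--Steinhaus theorem the error would be $O(\|r\|/\log T)$. Let $m(h)$ count the pairs of zeros with rescaled difference $h\neq0$, and take $r(x)=\sum_hm(h)e^{-\pi K^2(x-h)^2}$. As $K\to\infty$, the main term tends to $0$ and the sum over pairs tends to $\sum m(h)^2$. Also $\limsup\|r\|\le(\sum m(h)^2)^{1/2}$, by Cauchy--Schwarz. Hence $\sum m(h)^2\ll T^2$, whereas $\sum m(h)\gg(T\log T)^2$. The argument of \cite{FG1} uses only particular test functions and is not affected. This construction does not apply to $\mathfrak C_\theta$, whose norm controls the variation of $r$.
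\end{remark}

Section \ref{SecPrelim} collects the tools. Sections \ref{SecPrimes} and \ref{SecZeros} prove Theorem \ref{ThmA}, and Sections \ref{SecB} and \ref{SecC} prove Theorems \ref{ThmB} and \ref{ThmC}. From now on RH is assumed and $T$ is large.

\section{Preliminary estimates}\label{SecPrelim}

\subsection{Cut-offs and elementary bounds}

Fix a smooth non-decreasing $\chi$ with $\chi=0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$. Put
\[
c_\chi=\int_0^1(1-\chi(y))\,dy=\int y\chi'(y)\,dy .
\]
The letters $A,B,X$ denote elements of $\{1,2,4,\dots\}$. The function $\psi(y)=\chi(y)-\chi(y/2)$ is supported in $[\frac14,1]$, and we set
\begin{equation}\label{lambda}
\lambda_X(y)=\frac{\chi(y)-\chi(y/X)}y=\sum_{A<X}\frac{\psi(y/A)}y .
\end{equation}
Then $\lambda_X$ is supported in $[\frac14,\frac X2]$ and equals $1/y$ on $[\frac12,\frac X4]$. Moreover $0\le\lambda_X(y)\le1/y$ and $\lambda_X^{(l)}(y)\ll_ly^{-1-l}$ for $y>0$.

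The function $\omega(y)=\chi(2y)-\chi(2y-2)$ is supported in $[\frac18,\frac54]$, and $\sum_{j\ge0}\omega(y-j)=1$ for $y\ge\frac14$. We call the functions $f(y)\omega(y-j)$ the \emph{unit pieces} of $f$.

The mean value theorem of Montgomery and Vaughan \cite{MV}, in polarised form, states that
\begin{multline}\label{MV}
\E\Big[\sum a_nn^{-it}\,\overline{\sum b_nn^{-it}}\Big]\\
=\sum a_n\overline{b_n}+O\Big(\frac1T\Big(\sum n|a_n|^2\Big)^{1/2}\Big(\sum n|b_n|^2\Big)^{1/2}\Big).
\end{multline}

By the Banach--Steinhaus theorem, a pointwise bounded family of continuous linear forms on a Fr\'echet space is uniformly bounded on bounded sets. Taking one variable at a time gives the same for multilinear forms. Hence the implied constants in Conjectures \ref{SCC} and \ref{KCC} are automatically uniform when the $\phi_j$ are supported in a fixed compact set and each of their derivatives is $O(1)$.

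\subsection{Estimates involving zeros}

Differentiating von Mangoldt's explicit formula gives the following identity of distributions on $y>0$:
\begin{equation}\label{EF}
\sum_n\frac{\Lambda(n)}{\sqrt n}\,\delta(y-\log n)=e^{y/2}-\sum_\gamma e^{i\gamma y}-\frac{e^{-y/2}}{e^{2y}-1}.
\end{equation}

\begin{lemma}\label{Explicit}
Let $f$ be supported in $[\frac18,2N]$, with $f^{(l)}\ll_l1$ for all $l\ge0$. For $T\le t\le2T$,
\[
D_f(t)=-\sum_n\frac{\Lambda(n)f(\log n)}{n^{1/2+it}}+O(T^{-10}).
\]
\end{lemma}

\begin{proof}
Test \eqref{EF} against $f(y)e^{-ity}$, and integrate the two smooth terms by parts repeatedly.
\end{proof}

The next lemma is a smooth version of the usual truncation argument; compare \cite{Mo} and \cite[Lemma 2.3]{FG1}.

\begin{lemma}\label{Local}
Fix $k\ge1$. Let $f_1,\dots,f_k$ be supported in $[-N^7,N^7]$, with $f_j^{(l)}\ll_l1$ for all $l\ge0$. Then $D_{f_j}\ll N^8$ on $[T,2T]$, and
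\[
\E\prod_{j\le k}D_{f_j}=\frac{2\pi}T\sumT\int_{\sum y_j=0}\prod_{j\le k}f_j(y_j)e^{iy_j\gamma_j}\,dy+O(T^{-1/2}).
\]
For $k=1$ the integral means $f_1(0)$.
\end{lemma}

\begin{proof}
We have $\check f_j(u)\ll N^7(1+|u|)^{-3}$, and $[v,v+1]$ contains $O(\log(|v|+2))$ ordinates. Hence $\mathbf 1_{[T,2T]}(t)D_{f_j}(t)$ and $\sumT\check f_j(\gamma-t)$ are both $O(N^8)$ on $\mathbb R$, and their difference is
\[
\ll N^8\big((1+|t-T|)^{-2}+(1+|t-2T|)^{-2}\big).
\]
So the average equals $T^{-1}\sumT\int_{\mathbb R}\prod_j\check f_j(\gamma_j-t)\,dt+O(N^{8k}/T)$. Fourier inversion finishes the proof.
\end{proof}

For real $f$ we have $\overline{D_f}=D_{f(-\,\cdot\,)}$, so the lemma also covers conjugates.

\subsection{Approximation of the logarithm by a sum over zeros}

Put $L_X=-D_{\lambda_X}$ and $\|F\|_q=(\E|F|^q)^{1/q}$. We use two classical bounds, valid for each fixed $q$. The first is $\|L\|_q\ll\sqrt{\log N}$ \cite{Se,Ts}. The second, a consequence of Fujii's moment estimates for $S(t+h)-S(t)$ \cite{Fu}, is that $\#\{\gamma:|\gamma-t|\le1/N\}$ has bounded $q$-th moment for $t\in[T/2,3T]$.

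\begin{lemma}\label{Approx}
Let $N\le X\le N^7$. Replacing $L$ by $L_X$ changes any joint moment or cumulant of order $k$ of $L$ and $\overline L$ by
\[
O_k\big((N/X)^{1/2}(\log N)^{(k-1)/2}\big).
\]
\end{lemma}

\begin{proof}
For $\Re z>0$ let $K(z)=\int_0^\infty\chi(y)e^{-zy}\,dy/y$. For every $l\ge1$ we have $K'(z)=-z^{-l}\int\chi^{(l)}(y)e^{-zy}dy$. Thus $K$ continues to $\mathbb C\setminus(-\infty,0]$, and $K(z)\ll e^{-\Re z/4}|\Im z|^{-2}$ for $\Re z\ge-1$, $|\Im z|\ge1$. Since $\chi(\log n)=1$ for all $n\ge2$, formula \eqref{EF} gives, for $\Re s>1$,
\[
\log\zeta(s)=K(s-1)-\sum_\gamma K(s-\tfrac12-i\gamma)-\sum_{j\ge1}K(s+2j).
\]
This persists for $\Re s>\frac12$, $\Im s>1$ by analytic continuation, and by continuity at $s=\frac12+it$ when $t$ is not an ordinate.

Let $w$ be the Schwartz function $(\psi(y)/y)^\vee$. Then $K(-iu)=\sum_Aw(Au)$ for real $u\ne0$, while $\check\lambda_X(u)=\sum_{A<X}w(Au)$. Therefore
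\[
|L(t)-L_X(t)|\ll\frac1T+\sum_{A\ge X}S_A(t),\qquad S_A(t)=\sum_\gamma(1+A|\gamma-t|)^{-2}.
\]
Let $A\ge N$. Termwise integration gives $\|S_A\|_1\ll N/A$. Fujii's bound and Minkowski's inequality give $\|S_A\|_q\le\|S_N\|_q\ll_q1$. Hence $\E S_A^q\le(\E S_A)^{1/2}(\E S_A^{2q-1})^{1/2}\ll(N/A)^{1/2}$. Summing over $A$, we find
\[
\|L-L_X\|_1\ll N/X,\qquad\|L-L_X\|_q\ll_q1,\qquad\|L_X\|_q\ll_q\sqrt{\log N}.
\]
If $V$ is a product of $k-1$ factors taken from $L$, $L_X$ and their conjugates, then
\begin{align*}
\E|(L-L_X)V|&\le\|L-L_X\|_1^{1/2}\|L-L_X\|_2^{1/2}\|V\|_4\\
&\ll(N/X)^{1/2}(\log N)^{(k-1)/2}.
\end{align*}
This proves the claim for moments. A cumulant of order $k$ is a linear combination of products of moments of total order $k$, so the claim for cumulants follows.
\end{proof}

\section{The contribution from three prime powers}\label{SecPrimes}

In Sections \ref{SecPrimes}--\ref{SecB} we take $N^6/2<X\le N^6$ and write $\lambda=\lambda_X$.

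\begin{proposition}\label{Split}
Let $\nu$ be smooth, with $0\le\nu\le\lambda$ and $\nu^{(l)}\ll_l1$. Suppose that $\nu(y)=\lambda(y)$ for $y\le N/8$, and that $\nu(y)=0$ for $y\ge N-4\log N+1$. Put $\mu=\lambda-\nu$ and
\[
\Phi(a,b)=\lambda(a)\lambda(b)\mu(a+b),\qquad
\mathcal Z=\frac{2\pi}T\sumT\check\Phi(\gamma'-\gamma,\gamma''-\gamma).
\]
Then
\[
M_3^\Re(T)+iM_3^\Im(T)=c_P-\tfrac34\mathcal Z+O(N^{-2}).
\]
\end{proposition}

\begin{proof}
We have $(\Re L)^3+i(\Im L)^3=\frac34L^2\overline L+\frac14\overline L^3$. By Lemma \ref{Approx}, replacing $L$ by $L_X$ costs $O(N^{-2})$. Three positive numbers cannot sum to zero, so Lemma \ref{Local} gives $\E L_X^3\ll T^{-1/2}$. The same lemma gives $\E[D_\lambda^2\overline{D_\mu}]=\mathcal Z+O(T^{-1/2})$. It remains to prove that
\begin{equation}\label{threeprimes}
-\E\big[D_\lambda^2\overline{D_\nu}\big]=\tfrac43c_P+O(N^{-2}).
\end{equation}

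Cut both copies of $\lambda$ into unit pieces, indexed by $j$ and $l$. By Lemma \ref{Local} and the support of $\nu$, the terms with $j+l>N$ contribute $O(T^{-1/3})$. By Lemma \ref{Explicit}, the remaining part of $D_\lambda^2$ equals
\[
\sum_{n\le e^{N+3}}c(n)n^{-1/2-it}+O(T^{-5}).
\]
Writing $\ell(n)=\Lambda(n)/\log n$, we have $0\le c(n)\le(\ell*\ell)(n)\le2$, and $c(n)=(\ell*\ell)(n)$ for $n\le e^N$. Apply Lemma \ref{Explicit} to $D_\nu$ as well, and then \eqref{MV}. The error is $\ll T^{-1}T^{1/2}(TN^{-4})^{1/2}=N^{-2}$, and the diagonal is
\[
\sum_n\frac{(\ell*\ell)(n)\Lambda(n)\nu(\log n)}n=\sum_p\sum_{m\ge2}\frac1{mp^m}\sum_{j+l=m}\frac1{jl}+O(T^{-1/20}).
\]
This is \eqref{threeprimes}.
\end{proof}

\section{The contribution from three zeros}\label{SecZeros}

For $a,b>0$ let
\[
h(a,b)=\big(\min\{a,N\}+\min\{b,N\}-N\big)_+=\big(\min\{a,b,N,a+b-N\}\big)_+ .
\]
Write $\hat r(\xi)=\int r(x)e^{-2\pi ix\cdot\xi}dx$. We need Hejhal's formula for the Fourier transform of $\sigma$ (\cite[(11)]{He}; see also \cite[Conjecture 1.3]{FG1}) only when $\hat r\in C_c^\infty((0,\infty)^2)$. In that case it reads
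\begin{equation}\label{Hejhal}
\int r\,d\sigma=\frac1N\iint\hat r(\alpha,\beta)\,h(N\alpha,N\beta)\,d\alpha\,d\beta .
\end{equation}

\begin{lemma}\label{Integral}
We have
\[
I:=\iint\lambda(a)\lambda(b)\lambda(a+b)h(a,b)\,da\,db=\frac{\pi^2}3-\frac{2c_\chi}N+O(N^{-2}).
\]
\end{lemma}

\begin{proof}
First replace $\lambda(y)$ by $1/y$ on $(0,\infty)$. Put $a+b=Nc$, integrate over $a$, and then integrate by parts. The result is
\[
2\int_1^\infty\frac{c\log c-(c-1)\log(c-1)}{c^2}\,dc=2\int_1^\infty\log\frac c{c-1}\,\frac{dc}c=\frac{\pi^2}3 .
\]
The first integral also shows that the region $a+b\ge X/4$ contributes $O(N^{-4})$. Outside that region, the two integrands differ only when $a\le\frac12$ or $b\le\frac12$. For $a\le\frac12$ we have $h=0$ if $b\le N-a$, $h=a$ if $b\ge N$, and $0\le h\le a$ in between. Thus
\[
\int_0^\infty\frac{h(a,b)}{ab(a+b)}\,db=\frac1N+O(N^{-2}).
\]
Integrate this against $1-\chi(a)$, and use the symmetry in $a$ and $b$.
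\end{proof}

In the rest of this section we take $\nu=\lambda_Y$, where $Y$ is the power of $2$ in $(N/2,N]$. With $\Phi$ as in Proposition \ref{Split}, define $r_T$ by
\[
\hat r_T(\alpha,\beta)=N^3\Phi(N\alpha,N\beta).
\]

\begin{proposition}\label{Equiv}
We have
\begin{equation}\label{identity}
M_3^\Re(T)+iM_3^\Im(T)=c_P+c_Z-\tfrac34\mathcal E_T(r_T)+O(1/N).
\end{equation}
Moreover, for $0\le\theta\le1$,
\begin{equation}\label{norms}
\iint r_T^\sharp(u,v)\Big(1+\frac{|u|+|v|}N\Big)du\,dv\ll N,\qquad\|r_T\|_{\mathfrak C_\theta}\ll N^{1+\theta}.
\end{equation}
\end{proposition}

\begin{proof}
By definition, $r_T(\tilde\gamma'-\tilde\gamma,\tilde\gamma''-\tilde\gamma)=N\check\Phi(\gamma'-\gamma,\gamma''-\gamma)$. Hence $\mathcal Z=\int r_T\,d\sigma+\mathcal E_T(r_T)$. If $h(a,b)\ne0$ then $a+b>N$, so $\mu(a+b)=\lambda(a+b)$. Thus \eqref{Hejhal} gives $\int r_T\,d\sigma=I$, and \eqref{identity} follows from Proposition \ref{Split} and Lemma \ref{Integral}.

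Next, expand $\lambda(a)$ and $\lambda(b)$ by \eqref{lambda}. Since $\mu$ vanishes below $N/8$, we obtain
\[
r_T(u,v)=\sum_{\substack{A,B<X\\ \max\{A,B\}\ge N/16}}\frac N{\max\{A,B\}}\,\rho_{A,B}\Big(\frac{Au}N,\frac{Bv}N\Big),
\]
where
\[
\hat\rho_{A,B}(a,b)=\frac{\psi(a)\psi(b)}{ab}\max\{A,B\}\,\mu(Aa+Bb).
\]
As $\mu^{(l)}(y)\ll y^{-1-l}$, the functions $\hat\rho_{A,B}$ are supported in $[\frac14,1]^2$ and each of their derivatives is bounded uniformly in $A$, $B$ and $T$. So the $\rho_{A,B}$ form a bounded set of Schwartz functions.

By symmetry suppose $A\le B$, so that $B\gg N$. The term indexed by $(A,B)$ contributes
\[
\ll\frac NB\Big(1+\frac NA\Big)\Big(1+\frac NB\Big)\Big(1+\frac1A+\frac1B\Big)\ll\frac NB\Big(1+\frac NA\Big)
\]
to the first integral in \eqref{norms}. The sum over $A$ and $B$ is $\ll\sum_{B\gg N}\frac NB(N+\log B)\ll N$. The second bound follows from the first, because $(1+|u|+|v|)^\theta\le N^\theta(1+(|u|+|v|)/N)$.
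\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
On a square $Q=(j,j+1]\times(l,l+1]$ we have, for smooth $r$,
\[
r(u,v)=r(j,l)+\int_j^ur_u(s,l)\,ds+\int_l^vr_v(j,s')\,ds'+\int_j^u\!\!\int_l^vr_{uv}(s,s')\,ds'\,ds .
\]
This writes $r\mathbf 1_Q$ as a superposition of indicators of rectangles inside $Q$. The total weight is $\ll\iint_Qr^\sharp$, since $\sup|g|\le\int|g|+\int|g'|$ on any unit interval. Summing over $Q$ and using \eqref{norms}, we get $\mathcal E_T(r_T)\ll N\Delta(T)$. With \eqref{identity}, this proves (i).

The same one-dimensional inequality gives $\sup_Q|r|\le\iint_Qr^\sharp$. Also $\sigma(Q)\ll1$, so each $\mathcal E_T$ is a continuous linear form on $\mathfrak C_\theta$. Under the hypothesis of (ii), the Banach--Steinhaus theorem gives $\mathcal E_T(r)\ll N^{-1-\delta}\|r\|_{\mathfrak C_\theta}$ uniformly in $r$. Hence $\mathcal E_T(r_T)\ll N^{\theta-\delta}$ by \eqref{norms}, and (ii) follows from \eqref{identity}.
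\end{proof}

\section{Proof of Theorem \ref{ThmB}}\label{SecB}

We now use the primes almost up to $T$. Apply Proposition \ref{Split} with
\[
Y=N-4\log N,\qquad\mu(y)=\lambda(y)\chi(y-Y),\qquad\nu=\lambda-\mu .
\]
Since $1/N=1/\log T+O(N^{-2})$, it suffices to prove that
\begin{equation}\label{goal}
\mathcal Z=\frac{\pi^2}3-\frac{2C}N+O(N^{-2+\varepsilon}).
\end{equation}
Put
\[
R(f)=\frac{2\pi}T\sumS\check f(\gamma'-\gamma),\qquad J(a)=\int\lambda(b)\mu(a+b)\,db .
\]
For $a\ge0$, $c\ge Y$ and each $l\ge0$ we have
\begin{equation}\label{Jbound}
J^{(l)}(a)\ll_l\frac{\log N}{a+N},\qquad(\lambda*\lambda)^{(l)}(c)\ll_l\frac{\log N}c .
\end{equation}
Sorting the triples in $\mathcal Z$ according to which entries coincide gives
\begin{equation}\label{sieve}
\mathcal Z=\mathcal Z^*+R\big((\lambda*\lambda)\mu\big)+2R(\mu J)+2R(\nu J)+N\int\lambda J+O(T^{-1/2}).
\end{equation}
Here $\mathcal Z^*$ comes from distinct triples, and the second term from those where only $\gamma'$ and $\gamma''$ coincide. The next two terms come from those where $\gamma$ coincides with exactly one other entry.

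\subsection{High frequencies}

Cut $\Phi$ into unit pieces in both variables. The piece indexed by $(j,l)$ vanishes unless $j+l\ge Y-3$, and each of its derivatives is $\ll((1+j)(1+l)(1+j+l))^{-1}$. We apply the second bound of Conjecture \ref{SCC} with $x=e^j$ and $y=e^l$, and group the terms by $n=j+l$. This gives
\[
\mathcal Z^*\ll\sum_{n\ge Y-3}\frac{\log n}{n^2}\Big(e^{\eta(N-n)}+\frac1N\Big)\ll N^{-2+4\eta}\log N .
\]
The functions $(\lambda*\lambda)\mu$ and $\mu J$ are supported in $[Y,N^6]$. By \eqref{Jbound}, each of their derivatives at $y$ is $\ll y^{-2}\log N$. So the first bound of Conjecture \ref{SCC} gives the same estimate for the second and third terms of \eqref{sieve}. Taking $\eta<\varepsilon/5$, the first three terms are $O(N^{-2+\varepsilon})$.

\subsection{Low frequencies}

Here RH suffices, as in \cite{Mo}. Let $g(y)=\chi(2y)-\chi(y-Y-1)$, which equals $1$ on the support of $\nu$. We evaluate $\E[D_{\nu J}\overline{D_g}]$ once by Lemma \ref{Local}, and once by Lemma \ref{Explicit} and \eqref{MV}. In the second evaluation the error is $\ll T^{-1}\sum_{n\le e^{Y+2}}\Lambda(n)^2\ll N^{-3}$. Comparing the two, we find
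\begin{equation}\label{low}
R(\nu J)+N\int\nu J=\sum_n\frac{\Lambda(n)^2}n(\nu J)(\log n)+O(N^{-3}).
\end{equation}

On RH we have $\sum_{n\le x}\Lambda(n)/n=\log x-\gamma_0+O(x^{-1/3})$. Correcting for the higher prime powers gives, for $a\ge0$,
\[
\Theta(a):=\sum_{\log n\le a}\frac{\Lambda(n)^2}{n\log n}=a-C+O(e^{-a/3}).
\]
Put $G(a)=a\nu(a)J(a)$, which has compact support in $(0,\infty)$. The sum in \eqref{low} equals
\begin{equation}\label{parts}
\int G\,d\Theta=\int G(a)\,da-\int G'(a)\big(\Theta(a)-a+C\big)\,da .
\end{equation}
In the last integral, the range $a>N/2$ contributes $O(T^{-1/7})$. For $0\le a\le N/2$ we have $G=\chi J$ and $J(a)=\int\mu(c)\lambda(c-a)\,dc$. In this range, therefore,
\[
J'(a)\ll\int_Y^\infty\frac{dc}{c^3}\ll N^{-2},\qquad J(0)=\frac1N+O\Big(\frac{\log N}{N^2}\Big).
\]
Since $\Theta$ vanishes on the support of $\chi'$, the last integral in \eqref{parts} is
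\[
\frac1N\int\chi'(a)(C-a)\,da+O\Big(\frac{\log N}{N^2}\Big)=\frac{C-c_\chi}N+O\Big(\frac{\log N}{N^2}\Big).
\]
Inserting this in \eqref{low} and \eqref{sieve}, we obtain
\begin{equation}\label{almost}
\mathcal Z=N\int\lambda J+2\int(a-N)\nu(a)J(a)\,da+\frac{2(c_\chi-C)}N+O(N^{-2+\varepsilon}).
\end{equation}

\subsection{The main term}

The functions $(a-N)\nu(a)$ and $(\min\{a,N\}-N)\lambda(a)$ agree outside $[Y,N]$, and both are $O(N^{-1}\log N)$ on that interval. By \eqref{Jbound} and symmetry, the first two terms of \eqref{almost} add up to
\[
\iint\lambda(a)\lambda(b)\mu(a+b)\big(\min\{a,N\}+\min\{b,N\}-N\big)\,da\,db+O\Big(\frac{\log^3N}{N^2}\Big).
\]
The part of this integral with $a+b>N$ is exactly $I$. On the remaining part $Y\le a+b\le N$ the last factor is $O(\log N)$, so by \eqref{Jbound} this part is $O(N^{-2}\log^3N)$. We now insert Lemma \ref{Integral} in \eqref{almost}. The terms involving $c_\chi$ cancel, and \eqref{goal} follows. \qed

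\section{Proof of Theorem \ref{ThmC}}\label{SecC}

Choose powers of two $X\in[N\delta_T^{-2},2N\delta_T^{-2})$ and $Y\in(\frac N{2k},\frac Nk]$. Since $(k-1)/2\le k-2$, Lemma \ref{Approx} allows us to replace $L$ by $L_X$. Let
\[
\mathcal V=\Big\{y\in\mathbb R^k:\ \sum y_j=0,\quad y_1,\dots,y_m>0,\quad y_{m+1},\dots,y_k<0\Big\}.
\]

\subsection{The prime powers}

By Lemma \ref{Explicit}, $L_Y$ is a Dirichlet polynomial of length at most $T^{1/2k}$, up to $O(T^{-10})$. By \eqref{MV}, its joint moments of order at most $k$ agree up to $O(T^{-1/3})$ with those of
\[
\sum_pV_p,\qquad V_p=\sum_{j\ge1}\frac{(\log p)\lambda_Y(j\log p)}{p^{j/2}}X_p^j .
\]
Cumulants are additive over independent summands. Both $V_p$ and $-\log(1-X_p/\sqrt p)$ are $O(p^{-1/2})$, and they differ by $O(\min\{p^{-1/2},e^{-Y/8}\})$. As $k\ge3$, their cumulants of order $k$ differ by $O(p^{-5/4}e^{-Y/16})$. Hence
\begin{equation}\label{primepart}
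\kappa_{m,n}(L_Y)=\sum_p\kappa_{m,n}\Big(-\log\Big(1-\frac{X_p}{\sqrt p}\Big)\Big)+O(1/N).
\end{equation}

\subsection{The zeros}

Write $\lambda_X=\lambda_Y+\mu$, so that $\mu$ vanishes below $Y/4$. By multilinearity, $\kappa_{m,n}(L_X)-\kappa_{m,n}(L_Y)$ is $(-1)^k$ times a sum of $2^k-1$ cumulants, each having an entry $D_\mu$ or $\overline{D_\mu}$. Cut all $k$ entries into unit pieces, indexed by $j_1,\dots,j_k$. Then $\max j_i\gg N$. The $i$-th piece is $(1+j_i)^{-1}$ times a translate of a function from a fixed bounded set of test functions.

Suppose first that $|\sum_{i\le m}j_i-\sum_{i>m}j_i|>2k$. Then every partition of $\{1,\dots,k\}$ has a block whose frequencies cannot sum to zero. By Lemma \ref{Local} the cumulant is $O(T^{-1/3})$, and the corresponding integral in Conjecture \ref{KCC} vanishes. There are $N^{O(1)}$ such terms, so they are negligible.

To the other terms we apply Conjecture \ref{KCC}. In each of them the second largest index $j$ is $\gg N$, and the largest is determined up to $O(1)$ by the rest. So the errors add up to
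\[
\ll\delta_TN\sum_{j\gg N}\frac{(\log j)^{k-2}}{j^2}\ll\delta_T(\log N)^{k-2}.
\]
Up to this error, $\kappa_{m,n}(L_X)-\kappa_{m,n}(L_Y)$ therefore equals
\begin{equation}\label{zeropart}
(-1)^kN\int_{\mathcal V}\Big(\prod_j\lambda_X(|y_j|)-\prod_j\lambda_Y(|y_j|)\Big)H_k(y/N)\,dy .
\end{equation}

\subsection{The constant}

Let $U$ be Haar distributed in $U(d)$, and let $j\in\mathbb Z^k$. Soshnikov's formula \cite[(2.8), (2.9)]{So} states that
\begin{equation}\label{traces}
\kappa(\operatorname{Tr}U^{j_1},\dots,\operatorname{Tr}U^{j_k})=d\,H_k(j/d)\qquad\text{if }\textstyle\sum j_i=0,
\end{equation}
and that the cumulant vanishes otherwise. His Main Combinatorial Lemma shows that $H_k(\alpha)=0$ when $k\ge3$ and $\sum|\alpha_j|\le1$. So the second product in \eqref{zeropart} contributes nothing.

The function $H_k$ is bounded and Lipschitz. It vanishes when some $\alpha_j=0$, by \eqref{traces} and continuity, because $\operatorname{Tr}U^0$ is constant. Let $s$ be the smallest and $z$ the second largest of the $|\alpha_j|$. Then $H_k(\alpha)\ll\min\{1,s\}$, and $z\ge k^{-2}$ on the support of $H_k$. Use all coordinates except the largest as variables, and integrate out the $k-3$ lying between $s$ and $z$. The integral of $|H_k(\alpha)|/\prod|\alpha_j|$ over any range of $(s,z)$ is then bounded by a constant times the corresponding part of
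\begin{equation}\label{majorant}
\int_{k^{-2}}^\infty\int_0^z\frac{\min\{1,s\}}s\Big(\log\frac zs\Big)^{k-3}\,ds\,\frac{dz}{z^2}<\infty .
\end{equation}
The part with $s\le1/N$ is $O(N^{-1}(\log N)^{k-3})$, and the part with $z\gg\delta_T^{-2}$ is $O(\delta_T^2(\log N)^{k-2})$. Outside these two parts $\lambda_X(N|\alpha_j|)=1/(N|\alpha_j|)$ for every $j$. Up to an admissible error, \eqref{zeropart} thus equals
\[
c_{m,n}:=(-1)^k\int_{\mathcal V}\frac{H_k(\alpha)}{|\alpha_1\cdots\alpha_k|}\,d\alpha .
\]

To evaluate this, let $W=\log\det(1-U)=-\sum_{j\ge1}\operatorname{Tr}U^j/j$. The series converges in every $L^q$ with $q<\infty$. By \eqref{traces},
\[
\kappa_{m,n}(W)=(-1)^k\sum_{j\in\mathcal V\cap\mathbb Z^k}\frac{d\,H_k(j/d)}{|j_1\cdots j_k|},
\]
which is a Riemann sum for $c_{m,n}$ of mesh $1/d$. The argument leading to \eqref{majorant}, with sums in place of integrals, shows that the terms with $s\le\xi$ or $z\ge1/\xi$ contribute $o(1)$ as $\xi\to0$, uniformly in $d$. Hence $\kappa_{m,n}(W)\to c_{m,n}$ as $d\to\infty$.

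On the other hand, for small $u$ and $v$, Keating and Snaith \cite{KS} give
\[
\mathbf E\,e^{uW+v\overline W}=\prod_{j\le d}\frac{\Gamma(j)\Gamma(j+u+v)}{\Gamma(j+u)\Gamma(j+v)} .
\]
Since $m,n\ge1$, only the factors $\Gamma(j+u+v)$ contribute to $\kappa_{m,n}(W)$. Thus
\begin{align*}
c_{m,n}=\sum_{j\ge1}(\log\Gamma)^{(k)}(j)&=(-1)^k(k-1)!\sum_{j\ge1}\sum_{l\ge j}l^{-k}\\
&=(-1)^k(k-1)!\,\zeta(k-1).
\end{align*}
Together with \eqref{primepart}, this proves the first assertion.

By Lemmas \ref{Local} and \ref{Approx}, the cumulants $\kappa_{k,0}(L)$ and $\kappa_{0,k}(L)$ are within the error term. The corresponding cumulants of $-\log(1-X_p/\sqrt p)$ vanish. The assertions on $\Re L$ and $\Im L$ now follow by multilinearity. For $\Re L$ we use $2^{-k}\sum_{0<m<k}\binom km=1-2^{1-k}$ and the definition of $a(s)$. For $\Im L$ we use that the main terms are symmetric in $m$ and $n$. \qed

\end{document}
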